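# A short proof of rainbow Hamiltonicity in uniformly coloured perturbed digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsamaktsis, Letzter and Sgueglia proved that if linearly many random arcs are added to an $n$-vertex digraph of linear minimum semidegree, and all arcs are coloured at random with exactly $n$ colours, then with high probability there is a rainbow directed Hamilton cycle. We give a short, self-contained proof that uses neither absorption nor regularity. The main tool is an elementary inequality which replaces the condition "all colours are distinct" by "the $j$-th arc has colour at most $j$".

## 1. Introduction

The *minimum semidegree* of a digraph is the least of all its in- and out-degrees. In the random digraph $\mathbf D(n,p)$, each ordered pair of distinct vertices is an arc independently with probability $p$. A set is *uniformly coloured in* $[n]$ if its elements receive independent uniform colours from $[n]=\{1,\dots,n\}$. A subset is *rainbow* if its colours are distinct. Paths and cycles in digraphs are consistently directed.

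**Theorem 1.** *Let $\delta\in(0,1)$ and $C\ge 2\cdot10^6\,\delta^{-5}$ be fixed, and let $n$ be sufficiently large. Let $D_0$ be an $n$-vertex digraph of minimum semidegree at least $\delta n$, and let $D=D_0\cup\mathbf D(n,C/n)$ be uniformly coloured in $[n]$. Then $D$ has a rainbow Hamilton cycle with probability at least $1-e^{-\delta^2n/250}$.*

The same proof gives the version for undirected graphs.

### Previous work

Bohman, Frieze and Martin [4] proved the uncoloured statement, and Krivelevich, Kwan and Sudakov [8] gave a simple proof of it. For undirected graphs, Anastos and Frieze [3] found a rainbow Hamilton cycle when the number of colours is a large multiple of $n$. Aigner-Horev and Hefetz [1] reduced this number to $(1+\varepsilon)n$.

Theorem 1, with unspecified $C(\delta)$ and probability $1-o(1)$, is the main theorem of Katsamaktsis, Letzter and Sgueglia [6]. Their proof finds coloured absorbing gadgets with the regularity lemma and assembles them along a robustly matchable bipartite graph. Krueger and Staudinger [10] extended the theorem to all orientations and lengths of cycles simultaneously. They avoid regularity, but use Suen's inequality and three levels of absorbers within Montgomery's distributive absorption method. These are the two proofs we know of. We do not reprove the extension in [10].

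McDiarmid's coupling [11] gives a short proof when there are $\varepsilon n$ spare colours; see [7], which builds on Ferber and Krivelevich [5]. In pseudorandom graphs, Aigner-Horev, Hefetz, Person and Trushkin [2] use this coupling with $o(n)$ spare colours. When there are no spare colours they use spread measures instead, at the cost of a logarithmic factor.

### What is new

The new ingredient is Lemma 2, a comparison inequality that needs no spare colours. Its proof changes one element at a time, as in McDiarmid's argument. It reduces Theorem 1 to an uncoloured problem: finding a Hamilton cycle through a given matching. Lemma 3, a variant of a result in [8], solves that problem.

Sections 2–4 contain the whole proof of Theorem 1. The only result they quote is Chernoff's bound: if $X$ is a sum of independent indicator variables with $\mathbb EX\ge\mu$, then
$$\mathbb P(X\le\mu/2)\le e^{-\mu/8}.\tag{1}$$

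Section 5 is a supplement. It uses the same method to show that the best constant $C$ has order $\log(1/\delta)$ as $\delta\to0$, which also appears to be new.

## 2. Staircases

Let $E=\{e_1<\dots<e_N\}$ be a linearly ordered set coloured with colours from $[n]$. Call an $n$-element subset $H\subseteq E$ a *staircase* if, for every $j$, the $j$-th smallest element of $H$ has colour at most $j$. A staircase may repeat colours.

Under a uniform colouring, a fixed $H$ is a staircase with probability $n!/n^n$. This is also the probability that it is rainbow. For families of sets we have an inequality.

**Lemma 2.** *Let $E$ be uniformly coloured in $[n]$, and let $\mathcal H$ be any family of $n$-element subsets of $E$. Then*
$$\mathbb P(\text{some }H\in\mathcal H\text{ is rainbow})\ \ge\ \mathbb P(\text{some }H\in\mathcal H\text{ is a staircase}).$$

*Proof.* For $0\le t\le N$, call $H$ *$t$-good* if

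- each $e_s\in H$ with $s\le t$ has colour at most its position in $H$, and
- the elements $e_s\in H$ with $s>t$ have distinct colours.

Let $\mathcal E_t$ be the event that some $H\in\mathcal H$ is $t$-good. The $0$-good sets are the rainbow sets and the $N$-good sets are the staircases. So it suffices to show that $\mathbb P(\mathcal E_{t-1})\ge\mathbb P(\mathcal E_t)$ for each $t\in[N]$.

Fix the colours of all elements except $e_t$. Suppose that exactly $r\ge1$ choices of colour for $e_t$ make $\mathcal E_t$ hold. The largest of these colours is at least $r$. Give $e_t$ that colour and take a $t$-good $H\in\mathcal H$.

If $e_t\notin H$, then $H$ is $(t-1)$-good for every colour of $e_t$. Otherwise $e_t$ is the $j$-th element of $H$ for some $j\ge r$. The $n-j$ later elements of $H$ have distinct colours, and $H$ is $(t-1)$-good whenever $e_t$ takes one of the $j$ colours that they do not use.

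In both cases at least $r$ colours of $e_t$ make $\mathcal E_{t-1}$ hold. Averaging over the colours of the other elements completes the proof. ∎

## 3. Hamilton cycles through a matching

A *matching* $M$ is a set of vertex-disjoint arcs, and $V(M)$ is the set of their ends. The next lemma adapts the Hamiltonicity criterion of Krivelevich, Kwan and Sudakov [8], and their idea of rerouting a path, so as to keep a prescribed matching.

**Lemma 3.** *Let $M$ be a matching in a digraph $G$, and let $k\ge1$ be an integer. Suppose that*

*(a) every vertex has at least $4k$ out-neighbours outside $V(M)$ and at least $4k$ in-neighbours outside $V(M)$;*

*(b) for any two disjoint sets $S,T$ of $k$ vertices each, there is an arc from $S$ to $T$.*

*Then $G$ has a Hamilton cycle containing $M$.*

*Proof.* Suppose not. Adding arcs preserves (a) and (b), and the complete digraph has a Hamilton cycle containing $M$. So we may assume that adding one more arc to $G$ creates such a cycle. Then $G$ has a Hamilton path $v_1\dots v_n$ containing $M$, and $v_nv_1\notin G$. Write $[i,j]$ for the subpath $v_i\dots v_j$.

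Call $i\in[n-1]$ a *cut* if $v_iv_{i+1}\notin M$. By (a), each of the sets
$$I=\{\text{cuts } i: v_nv_{i+1}\in G\},\qquad J=\{\text{cuts } i: v_iv_1\in G\}$$
has at least $4k$ elements. For sets of integers, write $A<B$ if $\max A<\min B$.

*Case 1: the $k$-th smallest element of $I$ is less than the $k$-th largest element of $J$.* Then there are $k$-sets $A\subseteq I$ and $B\subseteq J$ with $A<B$. By (b), there is an arc $v_av_{b+1}$ with $a\in A$ and $b\in B$. The subpaths
$$[1,a],\quad[b+1,n],\quad[a+1,b],$$
in this cyclic order, form a Hamilton cycle.

*Case 2: otherwise.* Now the $3k$ smallest elements of $J$ all precede the $3k$ largest elements of $I$. So there are sets of cuts
$$X<B<A<Y\quad\text{with}\quad A\subseteq I,\quad B\subseteq J,\quad |A|=|B|=k,\quad |X|=|Y|=2k.$$
We apply (b) three times. Each time, the displayed order ensures that the two vertex sets are disjoint.

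- More than $k$ of the $x\in X$ have an arc $v_av_{x+1}$ with $a\in A$, since fewer than $k$ can fail.
- Likewise, more than $k$ of the $y\in Y$ have an arc $v_yv_{b+1}$ with $b\in B$.
- Hence $v_xv_{y+1}$ is an arc for some such $x$ and $y$.

With the corresponding $a$ and $b$, the subpaths
$$[1,x],\quad[y+1,n],\quad[a+1,y],\quad[b+1,a],\quad[x+1,b],$$
in this cyclic order, form a Hamilton cycle.

In both cases the path was broken only at cuts, so the cycle contains $M$. This is a contradiction. ∎

## 4. Proof of Theorem 1

Put $m=\lfloor\delta n/12\rfloor$ and $k=\lceil\delta^2n/250\rceil$.

**Step 1: reduction to an uncoloured problem.** Label each ordered pair of distinct vertices *early* or *late* by an independent fair coin. Order the pairs with the early ones first, and lexicographically within each class.

Given $D$ and the labels, the colouring of $D$ is still uniform. Apply Lemma 2 to the arc sets of the Hamilton cycles of $D$, and average over $D$ and the labels. It follows that it suffices to find a *staircase* Hamilton cycle with the required probability. Define
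$$W=\{\text{early arcs of }D_0\text{ of colour }1\},\qquad L=\{\text{late arcs of }D\text{ of colour at most }m\},$$
and let $G$ be the spanning subdigraph of $D$ with arc set $W\cup L$.

Every Hamilton cycle of $G$ with at least $m$ arcs in $W$ is a staircase. Indeed, its arcs in $W$ have colour $1$, while each of its arcs in $L$ has colour at most $m$ and comes after at least $m$ of its other arcs in the order. So it is enough to find a matching $M\subseteq W$ of size $m$ such that $G$ and $M$ satisfy the hypotheses of Lemma 3.

**Step 2: the matching.** Each arc of $D_0$ lies in $W$ independently with probability $1/(2n)$. Go through the arcs of $D_0$ in a fixed order. Skip an arc if it meets an arc already chosen. Otherwise test whether it lies in $W$, and choose it if so. Stop when $m$ arcs have been chosen.

If the procedure ends with fewer than $m$ arcs, then at most $4mn$ arcs were skipped. Hence at least $\delta n^2-4mn\ge4mn$ arcs were tested, and the first $4mn$ tests gave fewer than $m$ successes. By (1) with $\mu=2m$, this has probability at most $e^{-m/4}$.

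**Step 3: conditions (a) and (b).** Condition on any outcome of $W$ for which Step 2 succeeds. This fixes $M$, and different pairs remain independent. A pair in $W$ certainly lies in $G$. For a pair $e$ outside $W$, we have $\mathbb P(e\in L\mid e\notin W)\ge\mathbb P(e\in L)$, because $L$ and $W$ are disjoint. Since $m/(2n)\ge\delta/25$, it follows that
$$\mathbb P(e\in G\mid W)\ge\frac{\delta}{25}\ \text{ for }e\in D_0,\qquad \mathbb P(e\in G\mid W)\ge\frac{\delta}{25}\cdot\frac Cn\ \text{ for every pair }e.$$

In $D_0$, each vertex has at least $\delta n-2m\ge5\delta n/6$ out-neighbours outside $V(M)$. In expectation, at least $\delta^2n/30\ge8k$ of them remain out-neighbours in $G$. The same holds for in-neighbours. By (1), condition (a) fails with probability at most $2ne^{-\delta^2n/240}$.

There are at most $3^n$ ordered pairs of disjoint vertex sets. So (b) fails with probability at most
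$$3^n\exp\Big(-k^2\,\frac{\delta C}{25n}\Big)\le3^ne^{-1.28n}\le e^{-n/6}.$$

For large $n$, the three failure probabilities sum to at most $e^{-\delta^2n/250}$. This proves Theorem 1. ∎

**The undirected case.** Theorem 1 also holds, with the same constants, for the union of a graph of minimum degree at least $\delta n$ and the binomial random graph $\mathbf G(n,C/n)$. Run the same proof with unordered pairs. In Step 2 there are at least $\delta n^2/2\ge6mn$ edges and at most $2mn$ are skipped, so again at least $4mn$ are tested. To apply Lemma 3, replace each edge of $G$ by two opposite arcs and orient $M$ arbitrarily.

## 5. Supplement: the optimal order of $C$

This section is not needed for Theorem 1. We write "whp" for "with probability tending to $1$".

**Theorem 4.** *There is an absolute constant $K$ such that, for fixed $\delta\in(0,1/2)$ and $C\ge K\log(1/\delta)$, the digraph $D$ defined in Theorem 1 has a rainbow Hamilton cycle whp.*

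This order is optimal as $\delta\to0$, even without colours, by the standard example from [4]. Let $D_0$ be the complete bipartite digraph whose smaller part has size $\lceil\delta n\rceil$. Whp, $((1-\delta)e^{-C}+o(1))n$ vertices of the larger part have no random out-arc. On a Hamilton cycle, each of them is followed by a vertex of the smaller part. So $C\ge\log\frac{1-\delta}{\delta}$ is necessary.

For the upper bound we quote two results.

- **Long cycles** (Krivelevich, Lubetzky and Sudakov [9]). For every sufficiently large constant $c$, whp $\mathbf D(N,c/N)$ has a cycle missing at most $3e^{-c}N$ vertices.
- **Bounded differences for permutations** (see [12]). If a function of a uniformly random permutation of $[N]$ changes by $O(1)$ under each transposition, then for fixed $\varepsilon>0$ it is within $\varepsilon N$ of its mean with probability $1-e^{-\Omega(N)}$.

**Lemma 5.** *There is an absolute constant $K_0$ with the following property. Fix $\alpha\in(0,1/2)$ and $c\ge K_0\log(1/\alpha)$. If $F$ is an $N$-vertex digraph of minimum semidegree at least $\alpha N$, then whp $F\cup\mathbf D(N,c/N)$ is Hamiltonian.*

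*Proof.* For large $K_0$, whp the random digraph has a cycle $u_1\dots u_\ell$ with $N-\ell\le\alpha^2N/10$. List the other vertices as $u_{\ell+1},\dots,u_N$. Relabelling the random digraph by an independent uniform permutation does not change its distribution. So we may assume that $u_1,\dots,u_N$ is a uniformly random ordering.

For a fixed vertex $v$, count the indices $i<N$ with $u_iv,\,vu_{i+1}\in F$. This count has mean at least $\alpha(\alpha N-1)$ and changes by at most $4$ under a transposition. So whp it is at least $\alpha^2N/2$ for every $v$. Each $v$ then has more than $N-\ell$ such indices with $i<\ell$, and we can greedily insert the missing vertices into distinct arcs of the cycle. ∎

*Proof of Theorem 4.* We follow Section 4, but repeatedly double the matching before completing the cycle.

Fix a set $U$ of at least $n/3$ vertices such that, in $D_0$, every vertex has at least $\delta n/3$ out-neighbours and at least $\delta n/3$ in-neighbours in each of $U$ and its complement. A uniformly random subset works whp. Put $m_0=\lfloor\delta n/100\rfloor$ and $m_i=2^im_0$. Let $t$ be least with $m_t\ge n/200$. Then $m_t\le n/100$ and $1\le t=O(\log(1/\delta))$.

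Give each pair an independent label. The labels $0$ and $t+1$ have probability $1/3$ each, and each label in $[t]$ has probability $1/(3t)$. Order the pairs by label, breaking ties lexicographically. Call an arc of $D$ *usable* if it has label $0$ and colour $1$, or label $i\ge1$ and colour at most $m_{i-1}$. Let $G_i$ consist of the usable arcs with label at most $i$.

A Hamilton cycle of $G_{t+1}$ that has at least $m_i$ arcs in $G_i$ for every $0\le i\le t$ is a staircase. By Lemma 2, it suffices to find such a cycle whp.

Reveal $G_0,G_1,\dots$ in turn. As in Step 3, given $G_0,\dots,G_{i-1}$, the pairs lie in $G_i$ independently. Each does so with probability at least its unconditional probability of being a usable arc with label $i$. We grow a matching $M$ inside $U$ by the greedy procedure of Step 2.

- In round $0$ we choose $m_0$ arcs of $G_0$. The digraph $D_0[U]$ has at least $\delta n^2/9\ge11m_0n$ arcs. If the round fails, at least $7m_0n$ of them are tested, each with success probability $1/(3n)$.
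- In round $i\in[t]$ we add $m_{i-1}$ arcs of $G_i$, so that $|M|$ becomes $m_i$. If the round fails, at least $|U|(|U|-1)-4m_tn\ge n^2/15$ pairs are tested, each with success probability at least $Cm_{i-1}/(3tn^2)$.

For large $K$ we have $C\ge90t$. Then in every round the stated number of tests has mean number of successes at least twice the number required. By (1), whp all rounds succeed.

Condition on $G_0,\dots,G_t$. Each arc of $D_0$ now lies in $G_{t+1}$ with probability at least $1/600$, and every pair does so with probability at least $C/(600n)$. Contract each arc $uv\in M$ to one vertex, which keeps the in-arcs of $u$ and the out-arcs of $v$, and discard loops. This leaves $N=n-m_t\ge0.99n$ vertices. Since $V(M)\subseteq U$, the contracted $D_0$ has minimum semidegree at least $\delta n/3$.

The contracted $G_{t+1}$ can be coupled to contain $F\cup\mathbf D(N,C/(600n))$, where $F$ is independent of the second digraph and keeps each arc of the contracted $D_0$ independently with probability $1/1200$. By (1), whp $F$ has minimum semidegree at least $\delta N/7200$. For large $K$, Lemma 5 gives a Hamilton cycle whp. Undoing the contraction gives a Hamilton cycle of $G_{t+1}$ containing $M$, as required. ∎
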